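\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\upshape(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\FEt}{\textup{F\'Et}}
\newcommand{\Tors}{\mathbf{Tors}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

\begin{document}

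\title{Purity over Pr\"ufer bases via discriminants and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Zariski--Nagata purity theorem of Guo and Liu
for smooth algebraic spaces over Pr\"ufer bases. The discriminants of a cover
generate an ideal that is stable under Taylor expansion, and this forces the
ideal to be trivial. A second argument, based on the Pl\"ucker coordinates of
a lattice, proves their stronger purity theorem for torsors under finite
locally free groups. Both arguments work over every normal base. They use no
homological dimension theory, no Noetherian approximation, and no earlier
purity theorem for covers or torsors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Purity of the branch locus}
A finite \'etale cover of a regular Noetherian scheme minus a closed subset of
codimension at least two extends to the whole scheme. This theorem is due to
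Zariski \cite{Zar58} and Nagata \cite{Nag59}; Auslander \cite{Aus62} and
Grothendieck \cite[Expos\'e X]{SGA2} found other proofs. Moret-Bailly
\cite[Lemme 2]{MB85} extended it to torsors under finite locally free groups,
see also \cite{Mar16}. Guo and Liu \cite{GL} established both statements for
smooth schemes over Pr\"ufer domains, that is, over domains whose local rings
are valuation rings. Our aim is to prove their results by elementary means.

\subsection{Basic setup}\label{setup}
Let $S$ be a normal algebraic space: it has an \'etale cover by a scheme whose
local rings are integrally closed domains. Every Pr\"ufer algebraic space is
normal. Let $X$ be an $S$-smooth algebraic space and $Z\subset X$ a closed
subset such that $j\colon U:=X\setminus Z\hookrightarrow X$ is quasi-compact
and
\[
\begin{cases}
\codim(Z_\eta,X_\eta)\ge 2 & \text{for every generic point }\eta\in S,\\
\codim(Z_s,X_s)\ge 1 & \text{for every }s\in S.
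\end{cases}
\]
Let $G$ be a finite locally free $X$-group.

\begin{thm}\label{main}
In the Basic setup \S\ref{setup}, the following hold.
\begin{enumerate}
\item Restriction is an equivalence $\FEt_X\isoto\FEt_U$.
\item Restriction is an equivalence $\Tors(X,G)\isoto\Tors(U,G)$.
\item Suppose that $S$ is the spectrum of a valuation ring of finite rank and
that $X$ is a scheme. Let $x\in X$ be a point with $\dim\sO_{X,x}\ge2$ that is
not a generic point of its fibre. Then {\upshape(i)} and {\upshape(ii)} also
hold with $\Spec\sO_{X,x}$ and $\Spec\sO_{X,x}\setminus\{x\}$ in place of $X$
and $U$.
\end{enumerate}
\end{thm}

For Pr\"ufer $S$, this is \cite[Theorems 6.2.1 and 6.2.2]{GL}, in both the
global and the local forms.

\subsection{Zariski--Nagata via discriminants}
The proof in \cite{GL} develops reflexive sheaves, depth, and weak dimension
over coherent rings, and constructs a length function with values in an
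ordered group. With these tools it proves a version of Auslander's flatness
criterion by a double induction, deduces (ii), and finally obtains (i).

We prove (i) directly. Let $X=\Spec A$, and let $B$ be the ring of functions on
a cover of $U$ of degree $n$. Consider the ideal $\fd\subset A$ generated by
the elements
\[
\det\bigl(\Tr(b_\mu c_\nu)\bigr)_{1\le\mu,\nu\le n},\qquad b_\mu,c_\nu\in B.
\]
Infinitesimal translations lift to the cover and preserve the trace, so they
preserve $\fd$. Hence $V(\fd)$ is a union of components of fibres of $X\to S$.
As it misses $U$, it is empty, and so $B$ is finite \'etale. The finiteness of
$B$ comes out only at the last step, which is why no Noetherian or coherence
hypothesis is needed.

\subsection{Finite torsors via lattices}
Translations need not lift to a torsor that is not \'etale, so (ii) needs a
different idea. We fibre $X$ into curves over a normal local base $R$. The
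torsor then determines a point of a Grassmannian over the fraction field of
$R$. Its specializations along the valuations dominating $R$ all coincide,
because a finite torsor on a punctured smooth curve over a field has at most
one extension. Hence the point is defined over $R$, and this extends the
torsor. Since (i) follows from (ii) applied to symmetric groups, this is also
a second proof of (i).

\subsection{Relation to earlier work}
The idea of proving purity by lifting derivations and Taylor expansions to the
cover is not ours. It goes back to Zariski and was developed, for Noetherian
rings, by Altman and Kleiman \cite{AK71}, which is the closest precedent for
\S\ref{sec-etale}. A relative statement over Noetherian bases also appears in
\cite{SP}, as the Ramanujam--Samuel theorem for finite \'etale covers. Our
contribution to (i) is to apply the operators to the ideal $\fd$, so that one
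never needs a finiteness theorem for $B$, a descent from a completion, or a
reduction to the Noetherian case.

The passage to relative curves in \S\ref{sec-torsors} is modelled on the
Ramanujam--Samuel theorem for divisors \cite[\S21.14]{EGA}. Lattices are the
usual description of affine Grassmannians, and our argument is a concrete form
of the principle that such a Grassmannian is ind-finite when it is ind-proper
with discrete fibres; compare \cite[Lemma 1.20]{Ric} for tori. Extending the
torsor structure once the underlying bundle extends is a standard step, also
taken in \cite{GL}. The case of curves over valuation rings, which
Lemma~\ref{lattice} reproves, is contained in \cite[Theorem 6.1.3]{GL}. We do
not know a reference for (ii) over a general normal base.

We bypass Auslander's criterion and do not reprove it. The article \cite{GL}
also treats groups of multiplicative type and the quasi-split
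Grothendieck--Serre conjecture. Those results are independent of
Theorem~\ref{main} and are not considered here; see \cite{Kun25,Liu26} for
later progress on that conjecture.

\subsection{Notations and conventions}\label{conv}
Subscripts denote base change, vector bundles have finite rank, and torsors
are taken for the fppf topology. Besides descent and limit arguments, we use
the following standard facts.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Let $R\to A$ be a flat, local, essentially finitely presented map of
local rings. If $f\in A$ is a nonzerodivisor in $A/\fm_RA$, then it is a
nonzerodivisor in $A$, and $A/fA$ is $R$-flat \cite[11.3.8]{EGA}.
\item Let $A$ be an essentially finitely presented $R$-algebra. A finitely
presented, $R$-flat $A$-module is $A$-flat if its $R$-fibres are flat over
those of $A$ \cite[11.3.10]{EGA}.
\item Over a Henselian local ring $R$, the local ring of a finite type
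$R$-scheme at an isolated point of the closed fibre is $R$-finite
\cite[18.5.11]{EGA}.
\item Normality passes to smooth schemes and to Henselizations
\cite[17.5.7, 18.6.9]{EGA}.
\item A normal local domain is the intersection of the valuation rings of its
fraction field that dominate it \cite[VI, \S1, no.~3]{Bou}.
\end{enumerate}
Only (a) is needed for Theorem~\ref{main}~(i).

\section{Generalities on extending sections and torsors}

In this section, we show that functions extend across $Z$ and record the
formal consequences.

\subsection{Reduction methods}\label{reductions}
Finite \'etale covers and $G$-torsors satisfy \'etale descent, and the Basic
setup is stable under \'etale localization on $S$ and $X$. So it suffices to
prove Theorem~\ref{main}~(i) and (ii) when $S$ and $X$ are affine schemes.

Moreover, (iii) follows from (i) and (ii). Indeed, shrink $X$ to be affine of
pure relative dimension $d$, let $s$ be the image of $x$, and take
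$Z:=\overline{\{x\}}$. The space $X$ is a finite union of Noetherian fibres, so
all its opens are quasi-compact. Some function $g$ vanishes at $x$ and is
nonzero in $\sO_{X_s,x}$. By the semicontinuity of fibre dimension
\cite[13.1.3]{EGA}, after shrinking $X$ the fibres of $V(g)\supset Z$ have
dimension $<d$. The generic fibre of $Z$ is empty unless $s$ is generic, in
which case its codimension is $\dim\sO_{X,x}\ge2$. Thus (i) and (ii) apply to
all affine neighbourhoods of $x$, and passing to the limit over them
\cite[\S8]{EGA} gives (iii).

\begin{lemma}\label{intersection}
Let $R$ be a local domain with fraction field $K$, let $R\to A$ be an
essentially smooth local map of local rings, and let $f\in A\setminus\fm_RA$.
\begin{enumerate}
\item The ring $A/fA$ is $R$-flat, and $f$ is a nonzerodivisor in $A_{R'}$ for
every $R$-algebra $R'$.
\item Let $R\subset R'\subset K$ be a subring and $\sE$ a vector bundle on an
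open $\Omega\subset\Spec A_{R'}$ containing $D(f)$. Then
\[
\Gamma(\Omega,\sE)=\Gamma(D(f),\sE)\cap\Gamma(\Omega_K,\sE)
\quad\text{inside}\quad\Gamma(D(f)_K,\sE).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A/\fm_RA$ is regular local, hence a domain, so (i) follows from
\S\ref{conv}~(a). Applying (i) to the powers of $f$ shows that $C:=A[1/f]/A$ is
$R$-flat. Hence $C_{R'}\to C_K$ is injective, that is,
$A_{R'}=A_{R'}[1/f]\cap A_K$ inside $A_K[1/f]$. So the sequence
\[
0\to A_{R'}\to A_{R'}[1/f]\oplus A_K\to A_K[1/f]
\]
is exact. Tensoring it with $\sE$ and taking sections over $\Omega$ gives (ii).
\end{proof}

\begin{lemma}\label{hartogs}
In the Basic setup, with $S$ and $X$ schemes, we have $\sO_X\isoto j_*\sO_U$.
\end{lemma}

\begin{proof}
Let $x\in X$ lie over $s$, and put $R:=\sO_{S,s}$ and $A:=\sO_{X,x}$. As $j$ is
quasi-compact, the stalk of $j_*\sO_U$ at $x$ is $\Gamma(U_A,\sO)$. The open
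$U_A$ contains the prime $\fm_RA$, so it contains $D(f)$ for some
$f\notin\fm_RA$. It also contains all points of codimension $\le1$ of the
Noetherian normal scheme $\Spec A_K$, so $\Gamma(U_{A_K},\sO)=A_K$. By
Lemma~\ref{intersection}, the stalk is $A[1/f]\cap A_K=A$.
\end{proof}

\subsection{Torsors in linear terms}\label{tensors}
Let $\sH$ be the Hopf algebra of a finite locally free group $G$. A $G$-torsor
is finite locally free over its base. Passing to its sheaf of functions, we
may view it as a vector bundle $\sE$ of everywhere positive rank with four
linear maps
\[
\sO\to\sE,\qquad \sE\otimes\sE\to\sE,\qquad
\rho\colon\sE\to\sE\otimes\sH,\qquad
\gamma\colon\sE\otimes\sH\to\sE\otimes\sE .
\]
The axioms say that the first two make $\sE$ a commutative algebra, that
$\rho$ is an algebra map and a coaction, and that $\gamma$ is inverse to
$a\otimes b\mapsto(a\otimes1)\rho(b)$. The four maps are sections of vector
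bundles built from $\sE$ and $\sH$, and the axioms are equalities between such
sections.

\begin{lemma}\label{formal}
Let $j\colon U\hookrightarrow X$ be a quasi-compact open immersion of schemes
with $\sO_X\isoto j_*\sO_U$, and let $G$ be a finite locally free $X$-group.
\begin{enumerate}
\item Restriction to $U$ is fully faithful on finite \'etale covers and on
$G$-torsors.
\item A $G$-torsor over $U$ with sheaf of functions $\sE$ extends to $X$ if
every stalk of $j_*\sE$ is finite free.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vector bundle $\sF$ on $X$ satisfies $\sF\isoto j_*j^*\sF$. Thus maps
between vector bundles, and equalities between such maps, extend uniquely from
$U$ to $X$. This gives (i).

In (ii), lift a basis of $(j_*\sE)_x$ to sections near $x$. They form a basis
of $\sE$ over $U\times_X\Spec\sO_{X,x}$, hence, as $j$ is quasi-compact, over
$U\cap X'$ for some open neighbourhood $X'$ of $x$. They are then a basis of
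$j_*\sE$ over $X'$. So $j_*\sE$ is a vector bundle, of positive rank since $U$
is dense, and the maps and axioms of \S\ref{tensors} extend to it.
\end{proof}

\section{Purity for finite \'etale covers}\label{sec-etale}

The goal of this section is Theorem~\ref{etale}, in which the base is
arbitrary. Together with Lemma~\ref{hartogs}, it gives
Theorem~\ref{main}~(i).

\subsection{Infinitesimal translations}\label{translations}
Fix a ring $R$ and an integer $m\ge1$, and put
$\Lambda:=R[T_1,\dots,T_d]/(T_1,\dots,T_d)^m$. Let $Y$ be a scheme \'etale over
$\bA^d_R=\Spec R[t_1,\dots,t_d]$. By the infinitesimal lifting property, the
automorphism $t_i\mapsto t_i+T_i$ of $\bA^d_\Lambda$ lifts uniquely to an
automorphism of $Y_\Lambda$ that is the identity modulo $(T_1,\dots,T_d)$. By
uniqueness, these lifts commute with all $\bA^d_R$-morphisms between such
schemes $Y$. As $\Lambda$ is finite free over $R$, we obtain a
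$\Lambda$-algebra automorphism
\[
\sigma\quad\text{of}\quad
\Gamma(Y_\Lambda,\sO)=\Gamma(Y,\sO)\otimes_R\Lambda .
\]

\begin{lemma}\label{stable}
Let $X=\Spec A$ be \'etale over $\bA^d_R$, and let $I\subset A$ be an ideal with
$\sigma(I)\subset I\otimes_R\Lambda$ for every $m$. If $x\in V(I)$ lies over
$s\in\Spec R$, then $I\sO_{X_s,x}=0$.
\end{lemma}

\begin{proof}
Put $k:=\kappa(x)$, and let $(O,\mathfrak n)$ be the local ring of $X_k$ at the
$k$-point given by $x$. Since $X_k\to\bA^d_k$ is \'etale, we have
$O/\mathfrak n^m=k\otimes_R\Lambda$, with $T_i=t_i-t_i(x)$. The canonical map
$A\to O/\mathfrak n^m$ and the composite
\[
A\xrightarrow{\ \sigma\ }A\otimes_R\Lambda\to k\otimes_R\Lambda
\]
both lift $A\to k$ and send $t_i$ to $t_i(x)+T_i$. By \'etaleness they agree,
and the second one kills $I$. Hence $IO\subset\bigcap_m\mathfrak n^m=0$,
because $O$ is Noetherian. Finally, $O$ is faithfully flat over $\sO_{X_s,x}$.
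\end{proof}

\begin{thm}\label{etale}
Let $X\to S$ be a smooth morphism of schemes and $j\colon U\hookrightarrow X$ a
quasi-compact open immersion. If $U$ is dense in every fibre and
$\sO_X\isoto j_*\sO_U$, then $\FEt_X\isoto\FEt_U$.
\end{thm}

\begin{proof}
By Lemma~\ref{formal}~(i), it suffices to extend a finite \'etale cover
$p\colon Y\to U$ locally on $X$. So let $S=\Spec R$, and let $X=\Spec A$ be
\'etale over $\bA^d_R$. The idempotents of $\Gamma(U,\sO)=A$ allow us to assume
that $p$ has constant degree $n$. Put $B:=\Gamma(Y,\sO)$; it carries the trace
$\Tr\colon B\to\Gamma(U,\sO)=A$. For $b,c\in B^n$, set
\[
\delta(b,c):=\det\bigl(\Tr(b_\mu c_\nu)\bigr)_{1\le\mu,\nu\le n}\in A,
\]
and let $\fd\subset A$ be the ideal generated by all the $\delta(b,c)$.

\textbf{Step 1: $V(\fd)$ misses $U$.}
As $Y$ is quasi-compact and separated, $p_*\sO_Y$ is the restriction to $U$ of
the quasi-coherent sheaf associated with $B$. So near each point of $U$ it has
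a basis $b\in B^n$, and $\delta(b,b)$ is invertible there because $p$ is
\'etale.

\textbf{Step 2: $\fd$ is the unit ideal.}
The translations of $Y_\Lambda$ and $U_\Lambda$ form an automorphism of the
finite locally free morphism $p_\Lambda$, so $\sigma$ commutes with the trace.
Extending $\delta$ to $B\otimes_R\Lambda$ by $\Lambda$-linearity in each of its
$2n$ arguments, we get
\[
\sigma(\delta(b,c))=\delta(\sigma b,\sigma c)\in\fd\otimes_R\Lambda .
\]
By Lemma~\ref{stable}, if $V(\fd)$ contains a point $x\in X_s$, then it contains
the generic point of $\Spec\sO_{X_s,x}$. That point lies in $U$, contrary to
Step~1. Hence $\fd=A$.

\textbf{Step 3: $B$ is finite \'etale.}
By Step~2, after localizing on $X$ we may assume that some $\delta(b,c)$ is a
unit. Then the composite
\[
\sO_U^n\xrightarrow{\ b\ }p_*\sO_Y
\xrightarrow{\ (\Tr(c_\nu\,\cdot\,))_\nu\ }\sO_U^n
\]
is invertible. All three bundles have rank $n$, so the first map is an
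isomorphism. Taking sections shows that $b$ is an $A$-basis of $B$. The
discriminant $\delta(b,b)$ divides $\delta(b,c)$, so it is a unit. Thus
$\Spec B$ is a finite \'etale cover of $X$ that extends $Y$.
\end{proof}

\section{Purity for torsors under finite locally free groups}
\label{sec-torsors}

We now prove Theorem~\ref{main}~(ii), independently of \S\ref{sec-etale}. The
essential case is that of a relative curve.

\subsection{Torsors on relative curves}\label{curves}
Let $R$ be a Henselian normal local domain with fraction field $K$ and residue
field $k$. Let $A$ be the local ring of a smooth $R$-curve at a closed point of
its closed fibre, and let $U\subset\Spec A$ be an open containing $\Spec A_K$
and the prime $\fm_RA$. Let $G$ be a finite locally free $A$-group of order
$n$, and let $P$ be a $G$-torsor over $U$ with sheaf of functions $\sE$.

Choose $f\in A\setminus\fm_RA$ such that $D(f)\subset U$ and $\sE$ is free over
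$D(f)$. A choice of basis gives
\[
\Gamma(D(f),\sE)=A[1/f]^n
\qquad\text{and}\qquad
M:=\Gamma(\Spec A_K,\sE)\subset A_K[1/f]^n .
\]
The $A_K$-module $M$ is finitely generated and $M[1/f]=A_K[1/f]^n$. After
rescaling the basis by a power of $f$, and then replacing $f$ by a power, we
may assume that
\[
fA_K^n\subset M\subset A_K^n .
\]
By \S\ref{conv}~(c) and Lemma~\ref{intersection}~(i), the ring $A/fA$ is finite
and flat, hence free, over $R$. So $M$ is encoded by a subspace of a
finite-dimensional $K$-vector space:
\[
W:=M/fA_K^n\subset Q_K,\qquad\text{where}\quad Q:=(A/fA)^n .
\]
For a ring $R\subset R'\subset K$, put $W(R'):=W\cap Q_{R'}$ and
$L(R'):=M\cap A_{R'}^n$, so that $L(R')$ is the preimage of $W(R')$ in
$A_{R'}^n$. Call $R'$ \emph{good} if $Q_{R'}/W(R')$ is a free $R'$-module. This
quotient is finitely generated and torsion-free, so valuation rings are good.

\begin{lemma}\label{lattice}
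If $R'$ is good, then the following hold.
\begin{enumerate}
\item For every field $F$ over $R'$, the module $L(R')\otimes_{R'}F$ is the
preimage in $A_F^n$ of the subspace $W(R')\otimes_{R'}F\subset Q_F$.
\item The $A_{R'}$-module $L(R')$ is finite projective. It is the ring of
functions of a $G$-torsor over $A_{R'}$ that extends the pullback of $P$ to
$A_{R'}[1/f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L:=L(R')$. We have exact sequences
\[
0\to L\to A_{R'}^n\to Q_{R'}/W(R')\to0,\qquad
0\to fA_{R'}^n\to L\to W(R')\to0 .
\]
The first gives (i) and shows that $L$ is $R'$-flat. The module $W(R')$ is
finitely presented over $R'$, hence over the finite $R'$-algebra
$A_{R'}/fA_{R'}$, and hence over $A_{R'}$. So, by the second sequence, $L$ is
finitely presented. For a field $F$ over $R'$, the local rings of $A_F$ are
fields or discrete valuation rings, so the submodule
$L\otimes_{R'}F\subset A_F^n$ is flat. By \S\ref{conv}~(b), $L$ is finite
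projective.

Now $L[1/f]=A_{R'}[1/f]^n$ and $L\otimes_{R'}K=M$ are the rings of functions of
the pullbacks of $P$ to $A_{R'}[1/f]$ and to $A_K$. Their torsor structures
agree over $A_K[1/f]$. By Lemma~\ref{intersection}~(ii), the four maps of
\S\ref{tensors} are therefore defined on $L$ and satisfy the axioms there.
\end{proof}

\begin{prop}\label{curve-purity}
In the setting of \S\ref{curves}, the ring $R$ is good and $\Gamma(U,\sE)$ is a
finite free $A$-module.
\end{prop}

\begin{proof}
For a valuation ring $V$ of $K$ that dominates $R$, let $k_V$ be its residue
field, and put $\overline W_V:=W(V)\otimes_Vk_V\subset Q_{k_V}$.

\textbf{Step 1: $\overline W_V$ does not depend on $V$.}
Given $V_1$ and $V_2$, embed $k_{V_1}$ and $k_{V_2}$ over $k$ into one field $F$.
By Lemma~\ref{lattice}, the two submodules
$L(V_i)\otimes_{V_i}F\subset A_F[1/f]^n$ define $G$-torsors $P_1$ and $P_2$ over
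$A_F$, both extending the pullback of $P$ to $A_F[1/f]$. The scheme
$\underline{\mathrm{Isom}}_G(P_1,P_2)$ is locally isomorphic to $G$, so it is
finite over the normal scheme $\Spec A_F$. Hence its given section over the
dense open $D(f)$ extends. The two submodules are therefore equal, and
Lemma~\ref{lattice}~(i) gives
\[
\overline W_{V_1}\otimes_{k_{V_1}}F=\overline W_{V_2}\otimes_{k_{V_2}}F
\quad\text{in}\quad Q_F .
\]

\textbf{Step 2: $R$ is good.}
Fix an $R$-basis of $Q$, and let $(p_J)_J$ be the Pl\"ucker coordinates of $W$.
If we compute them from a basis of the direct summand $W(V)\subset Q_V$, then
they lie in $V$ and reduce to the Pl\"ucker coordinates of $\overline W_V$. By
Step~1, there is an index $I$ such that the $I$-th coordinate of
$\overline W_V$ is nonzero for every $V$. Thus $p_I\neq0$, and the ratios
$p_J/p_I$, which do not depend on the basis of $W$, lie in every $V$. By
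\S\ref{conv}~(e), they lie in $R$. Now $W$ is the row space of a matrix whose
columns indexed by $I$ form the identity and whose other entries have the form
$\pm p_J/p_I$. So $W$ is the graph of a linear map defined over $R$, and $R$ is
good.

Finally, $M\subset A_K^n$, so Lemma~\ref{intersection}~(ii) gives
\[
\Gamma(U,\sE)=A[1/f]^n\cap M=A^n\cap M=L(R).
\]
By Lemma~\ref{lattice}~(ii), this module is finite free over the local
ring $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}~(ii)}
By \S\ref{reductions}, we may assume that $S$ and $X$ are affine. Let $\sE$ be
the sheaf of functions of a $G$-torsor over $U$. By Lemmata~\ref{hartogs} and
\ref{formal}, it suffices to show that $(j_*\sE)_x$ is finite free for every
$x\in Z$. As $j$ is quasi-compact, $j_*$ commutes with flat base change, so we
may check this after any flat local extension of $\sO_{X,x}$.

First we base change along $X\to S$ and replace $x$ by its image under the
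diagonal. This preserves the Basic setup, because $X$ is normal and its generic
points lie over those of $S$. So we may assume that $x$ is a rational point of
its fibre $X_s$, and that $X$ has pure relative dimension $d$. Here $d\ge1$,
since $x\in Z$ and $Z_s$ is nowhere dense. For the same reason, some function
vanishing on $Z$ has nonzero image $g$ in the regular local ring
$O:=\sO_{X_s,x}$.

There is a regular system of parameters $t_1,\dots,t_d$ of $O$ with
$g\notin(t_1,\dots,t_{d-1})$. This is clear for $d=1$. For $d\ge2$, let $u,v$ be
part of a regular system of parameters. The parameters $u-v^e$, for $e\ge1$,
generate distinct primes of height one, so one of them does not divide $g$.
Take it as $t_1$ and continue in $O/t_1O$.

After shrinking $X$, lifts of $t_1,\dots,t_{d-1}$ define a smooth morphism
\[
\pi\colon X\to T:=\bA^{d-1}_S
\]
of relative dimension one. Let $R$ be the Henselization of $\sO_{T,\pi(x)}$; it
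is a normal domain by \S\ref{conv}~(d). Let $A$ be the local ring of
$X\times_T\Spec R$ at the point of the closed fibre given by $x$. The function
$g$ is nonzero in $A/\fm_RA=O/(t_1,\dots,t_{d-1})$, so $U_A$ contains the prime
$\fm_RA$. The generic point $\Spec K$ of $\Spec R$ maps to the generic point of
$T_\eta$ for a generic point $\eta\in S$. Since
$\dim Z_\eta\le d-2<\dim T_\eta$, the open $U_A$ also contains $\Spec A_K$. By
Proposition~\ref{curve-purity}, the module
\[
(j_*\sE)_x\otimes_{\sO_{X,x}}A=\Gamma(U_A,\sE)
\]
is finite free, as required. \qed

\begin{rem}
Normality cannot be dropped from Theorem~\ref{main}~(ii). Let $k$ be a field of
characteristic $p>0$, and take $R=k[u^2,u^3]$, $A=R[t]$, and
$U=D(t)\cup D(u^2)\subset\Spec A$. Glue the $\alpha_p$-torsor $y^p=u^p/t^p$ over
$D(t)$ to the trivial torsor over $D(u^2)$ by means of the section $y=u/t$. The
induced $\mathbb G_a$-torsor is nontrivial, because
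$u/t\notin A[1/t]+A[1/u^2]$. So the torsor does not extend to $\Spec A$. By
contrast, finite \'etale covers of $U$ do extend: Theorem~\ref{etale} applies,
since the proof of Lemma~\ref{hartogs} only uses that the local rings of the
base are domains.
\end{rem}

\begin{thebibliography}{Kun25}

\bibitem[AK71]{AK71}
A.~Altman and S.~L.~Kleiman, \emph{On the purity of the branch locus},
Compositio Math. \textbf{23} (1971), 461--465.

\bibitem[Aus62]{Aus62}
M.~Auslander, \emph{On the purity of the branch locus},
Amer. J. Math. \textbf{84} (1962), 116--125.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1998.

\bibitem[EGA IV]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and
\textbf{32} (1967).

\bibitem[GL]{GL}
N.~Guo and F.~Liu, \emph{Purity and quasi-split torsors over Pr\"ufer bases},
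arXiv:2301.13206.

\bibitem[Kun25]{Kun25}
A.~Kundu, \emph{Isotropic torsors on smooth algebras over Pr\"ufer rings},
arXiv:2505.04760.

\bibitem[Liu26]{Liu26}
F.~Liu, \emph{The unramified Grothendieck--Serre conjecture},
arXiv:2609.20015.

\bibitem[Mar16]{Mar16}
A.~Marrama, \emph{A purity theorem for torsors}, ALGANT master thesis, 2016.

\bibitem[MB85]{MB85}
L.~Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes
lisses}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{300} (1985), 489--492.

\bibitem[Nag59]{Nag59}
M.~Nagata, \emph{On the purity of branch loci in regular local rings},
Illinois J. Math. \textbf{3} (1959), 328--333.

\bibitem[Ric]{Ric}
T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences},
arXiv:1311.1008.

\bibitem[SGA 2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, Documents Math\'ematiques
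\textbf{4}, Soc. Math. France, 2005.

\bibitem[SP]{SP}
The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Fundamental
Groups of Schemes'', \url{https://stacks.math.columbia.edu}.

\bibitem[Zar58]{Zar58}
O.~Zariski, \emph{On the purity of the branch locus of algebraic functions},
Proc. Nat. Acad. Sci. USA \textbf{44} (1958), 791--796.

\end{thebibliography}

\end{document}
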